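# Expanding curves under the geodesic flow: equidistribution below C² and the Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Yang proved that expanding translates of an analytic curve in SO(n,1) equidistribute in any ambient finite-volume homogeneous space, unless the curve is confined to a subsphere. Shin lowered the regularity to C². We prove the result for C¹ curves whose derivative has a logarithmic modulus of continuity, and in particular for all $C^{1,\alpha}$ curves. We also show that almost every point of such a curve is Birkhoff generic. For finite-volume hyperbolic manifolds we find the exact threshold: a modulus of continuity for the derivative guarantees equidistribution if and only if it satisfies the Dini condition.

## 1. Introduction

Let $H=\mathrm{SO}(n,1)^\circ$, $n\ge2$, act on $\mathbb H^n=\mathbb R^{n-1}\times(0,\infty)$. Let $a_t$ be dilation by $e^t$ and let $u(y)$ be translation by $-y$, so that $a_tu(y)a_{-t}=u(e^ty)$. The visual map is
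$$\operatorname{Vis}(h)=h^{-1}(0)\in\mathbb R^{n-1}\cup\{\infty\}=\mathbb S^{n-1}.$$

Let $G$ be a Lie group containing $H$, let $\Gamma<G$ be a lattice, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. Fix $x\in X$ with $Hx$ dense.

Let $I$ be a compact interval. Call a continuous curve $\phi:I\to H$ **admissible** if $\psi=\operatorname{Vis}\circ\phi$ is $C^1$, $\psi'\neq0$ almost everywhere, and $\psi^{-1}(S)$ is null for every proper subsphere $S\subset\mathbb S^{n-1}$. The question is whether
$$\lim_{t\to\infty}\frac1{|I|}\int_I f(a_t\phi(s)x)\,ds=\int f\,d\mu\qquad\text{for all }f\in C_c(X).\tag{E}$$

### Previous results

- Shah proved (E) for analytic curves when $G=\mathrm{SO}(m,1)$ [S2], and for $C^n$ curves when $G=H$ [S3].
- L. Yang [LY] proved (E) for analytic curves and arbitrary $G$. P. Yang [PY] treated analytic curves in general semisimple groups.
- The best result I know of is due to Shin [Sh], who treats products of groups $\mathrm{SO}(n_i,1)$. For one factor it gives (E) for arbitrary $G$ when $\psi$ is $C^2$. It also gives equidistribution of arcs of parameter length $e^{-t/2}$, whose base points may move.
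- Solan and Wieser [SW] proved Birkhoff genericity along analytic curves in a related setting, for flows on $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$.

### New results

**Theorem A.** *There is a number $A$, depending only on $\dim G$, with the following property. Let $\phi$ be admissible, and suppose that for some $\kappa>A$ and $C>0$,*
$$|\psi'(s)-\psi'(s')|\le C\Big(\log\frac1{|s-s'|}\Big)^{-\kappa}\qquad(0<|s-s'|\le\tfrac12).\tag{1.1}$$
*Then* (E) *holds. Moreover, for almost every $s$ and all $f\in C_c(X)$,*
$$\lim_{t\to\infty}\frac1{2\ell_t}\int_{s-\ell_t}^{s+\ell_t}f(a_t\phi(s')x)\,ds'=\int f\,d\mu,\qquad\text{where }\ell_t=t^Ae^{-t},\tag{1.2}$$
*and*
$$\lim_{T\to\infty}\frac1T\int_0^Tf(a_t\phi(s)x)\,dt=\int f\,d\mu.\tag{1.3}$$

Condition (1.1) holds whenever $\psi\in C^{1,\alpha}$ for some $\alpha>0$.

A *modulus* is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We write $\psi\in C^{1,\omega}$ if $|\psi'(s)-\psi'(s')|\le C\omega(|s-s'|)$. The modulus is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$.

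**Theorem B.** *Let $G=H$ and let $\Gamma$ be any lattice. If $\phi$ is admissible and $\psi\in C^{1,\omega}$ for a Dini modulus $\omega$, then* (E) *holds.*

**Theorem C.** *For every $n\ge3$ there is a lattice $\Gamma$ in $G=H$ with the following property. For every modulus $\omega$ that is not Dini, there is an admissible curve with $\psi\in C^{1,\omega}$ for which* (E) *fails at $x=e\Gamma$. For this curve,* (1.3) *fails on a set of positive measure.*

Thus, for $n\geq 3$, the Dini condition is necessary and sufficient for (E) to hold for all lattices in $H$ and all admissible $C^{1,\omega}$ curves. Theorem C also shows that Theorem A is false for $C^1$ curves, and even under (1.1) with $\kappa=1$. I do not determine the best exponent $\kappa$ for general $G$.

### Method

The proofs for smooth curves in [S3, Sh] use Taylor approximation on intervals long enough to give uniform expansion in linear representations. At our regularity the tangent line approximates the curve only on much shorter intervals. We instead follow a trapped vector back to the time when it first became nearly invariant under the tangential copy of $\mathrm{SO}(2,1)$, and show that such events have summable probabilities.

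A different Borel–Cantelli argument excluding long excursions appears in [SW]. The correlation argument for (1.3) is in the spirit of [CE].

## 2. Preliminaries

### Reductions

Conjugating $\Gamma$, we assume $x=e\Gamma$. Since $Hx$ is dense, $X$ is connected, so we may assume that $G$ is connected.

The relatively open set where $\psi\ne\infty$ and $\psi'\ne0$ has full measure. On a compact subinterval of it, write $\phi(s)=p(s)u(\varphi(s))$, where $\varphi$ is $\psi$ read in $\mathbb R^{n-1}$ and $p(s)$ fixes $0$. Then $a_tp(s)a_{-t}$ converges uniformly to a continuous function of $s$. As $\mu$ is invariant, it suffices to prove (1.2) and (1.3) for $u\circ\varphi$.

Likewise, the validity of (E) on all subintervals is unaffected by such a factor $p$, or by a $C^1$ change of parameter. To see this, subdivide into intervals on which the factor and the density are nearly constant.

So in §§3–6 we take $\phi=u\circ\varphi$, with $\varphi'$ nowhere zero. Put
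$$g_t(s)=a_tu(\varphi(s)),\qquad u_s(r)=u(r\varphi'(s)).$$

### Polynomials

If $p\neq 0$ is a vector-valued polynomial of degree at most $d$ and $J$ is an interval, then
$$\big|\{r\in J:\|p(r)\|\le\varepsilon\max_J\|p\|\}\big|\ll\varepsilon^{1/d}|J|.\tag{2.1}$$
Also, the maxima of $\|p\|$ on $J$ and on a bounded dilate of $J$ are comparable. We call this *doubling*.

### Results used

**(F1) Ratner's theorem and linearization** ([R], [DM], [S1, Theorem 4.1]). There is a countable family $\mathcal L$ of proper closed connected subgroups $L<G$, invariant under conjugation by $\Gamma$, with the following properties. For $L\in\mathcal L$, the group $L\cap\Gamma$ is a lattice in $L$ and $L\Gamma$ is closed. If $p_L\in\bigwedge\mathfrak g$ spans $\bigwedge^{\dim L}\operatorname{Lie}(L)$, then $\Gamma p_L$ meets bounded sets in finite sets. For every nontrivial Ad-unipotent one-parameter subgroup $W=\{w_r\}$:

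1. Every $W$-invariant probability measure other than $\mu$ gives positive mass to $\{h\Gamma:h^{-1}Wh\subset L\}$ for some $L\in\mathcal L$.
2. Suppose $T_i\to\infty$ and the uniform measures on $\{w_rh_i\Gamma:|r|\le T_i\}$ converge to a probability measure other than $\mu$. Then there are $L\in\mathcal L$ containing a conjugate of $W$, and $v_i\in\Gamma p_L$, such that $\sup_i\max_{|r|\le T_i}\|w_rh_iv_i\|<\infty$.

**(F2) Structure of $X$** ([BQ] and Margulis' arithmeticity theorem [M]). There is a proper equivariant map from $X$ to a finite product of spaces of the following two types. The first is $\mathrm{SL}_N(\mathbb R)/\mathrm{SL}_N(\mathbb Z)$ with $N\le\dim G$. The second is $G_1/\Gamma_1$, where $G_1$ is an adjoint simple quotient of $G$ of real rank one and $\Gamma_1$ is a nonuniform lattice.

**(F3) Rank one non-divergence** ([GR], [D]; see also [S1, §2]). For a space of the second type, the cusps give a countable set $\Lambda\subset\bigwedge\mathfrak g_1$, bounded away from $0$, with two properties.

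1. For some $\varepsilon_0>0$ and every $h\in G_1$, at most two $v\in\Lambda$ satisfy $\|hv\|<\varepsilon_0$.
2. For fixed $\rho>0$, consider the unipotent segments $\{w_rh\Gamma_1:r\in J\}$ with $\max_{r\in J}\|w_rhv\|\ge\rho$ for all $v\in\Lambda$. Their uniform measures form a tight family.

**(F4) Kleinbock's non-divergence theorem** [K]. Let $\delta(h)$ be the length of a shortest nonzero vector of $h\mathbb Z^N$. Let $w_r$ be a unipotent one-parameter subgroup of $\mathrm{SL}_N(\mathbb R)$ and let $0<\rho\le1$. Suppose $\max_{r\in J}\|w_rhv\|\ge\rho^k$ for all nonzero $v\in\bigwedge^k\mathbb Z^N$ and $1\le k\le N$. Then
$$|\{r\in J:\delta(w_rh)<\varepsilon\rho\}|\ll_N\varepsilon^\beta|J|,$$
where $\beta>0$ depends only on $N$.

## 3. The capture estimate

In §§3–5 we assume (1.1). Let $V$ be a representation of $H$ of dimension at most $d$. The weights of $a_t$ on $V$ are integers. Choose a Euclidean norm for which the weight spaces are orthogonal, and let $w^+$ be the projection of $w$ to the positive weight spaces. Define
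$$\|v\|_{s,t,b}=\max_{|r|\le t^b}\|u_s(r)g_t(s)v\|.$$

Let $t\ge2$, $1\le b\le\kappa$ and $s'=s+re^{-t}$ with $|r|\le t^b$. Then (1.1) gives
$$|\varphi'(s')-\varphi'(s)|\ll t^{-\kappa},\qquad g_t(s')=u(y)u_s(r)g_t(s)\ \text{ with }\ |y|\ll|r|t^{-\kappa}.\tag{3.1}$$
Thus $u_{s'}(r')g_t(s')=u(O(1))\,u_s(r+r')g_t(s)$ for $|r'|\le t^b$. By doubling, there is a constant $C_0$ such that
$$\|v\|_{s',t,b}\le C_0\|v\|_{s,t,b}\qquad\text{whenever }|s-s'|\le t^be^{-t}.\tag{3.2}$$

**Proposition 3.1.** *Let $\Lambda\subset V\setminus\{0\}$ be countable, let $b\ge1$, and suppose $B:=5bd\le\kappa$. Almost every $s$ has the following property. Suppose*
$$t_i\to\infty,\qquad v_i\in\Lambda,\qquad\|v_i\|_{s,t_i,B}\le R_i,\qquad\|v_i\|/R_i\to\infty.$$
*Then there are a constant $C$ and integers $j_i\le t_i$ with $j_i\to\infty$ such that, for all large $i$,*
$$\#\{v\in\Lambda:\|v\|_{s,j_i,b}\le CR_i\}>j_i^b.$$

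The statement does not depend on the choice of norm.

*Proof.* Put $q_s(w)=\max_{|r|\le1}\|(u_s(r)w)^+\|$ and $c=bd+1$.

**Step 1: a summable family of events.** For an integer $j\ge2$, call $v\in\Lambda$ a *witness* for $s$ if, with $w=g_j(s)v$:

- (a) $\|w\|\le j^cq_s(w)$;
- (b) $\|w^+\|\le j^{c-B}q_s(w)$;
- (c) at most $j^b$ vectors $v'\in\Lambda$ satisfy $\|v'\|_{s,j,b}\le C_0^2\|v\|_{s,j,b}$.

Let $E_j$ be the set of $s$ that have a witness. We claim that $|E_j|\ll j^{-2}$.

Fix an interval $J\subset I$ of length at most $e^{-j}$, and a point $s_0\in J$. The points of $J$ have at most $j^b$ witnesses in total. Indeed, among finitely many witnesses choose $v$ maximizing $\|v\|_{s_0,j,b}$, and let $s\in J$ be a point that it witnesses. Applying (3.2) twice shows that all the chosen witnesses are counted in (c) for $(s,v)$.

Now fix one witness $v$, and put
$$p(r)=(u_{s_0}(r)g_j(s_0)v)^+,\qquad M=\max_{|r|\le2}\|p(r)\|.$$
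Suppose $v$ witnesses $s=s_0+re^{-j}\in J$. By (3.1) and (a), for $|r'|\le1$,
$$(u_s(r')w)^+=p(r+r')+O(j^{-\kappa}\|w\|)=p(r+r')+O(j^{c-B}q_s(w)).$$
For large $j$ this gives $0<q_s(w)\le2M$, and then (b) gives $\|p(r)\|\ll j^{c-B}M$. By (2.1), these $r$ form a set of measure $O(j^{-(B-c)/d})=O(j^{-b-2})$.

Summing over at most $j^b$ witnesses and $O(e^j)$ intervals proves the claim. By Borel–Cantelli, almost every $s$ lies in only finitely many $E_j$. Fix such an $s$.

**Step 2: the capture time.** The groups $\{a_t\}$ and $\{u_s(r)\}$ lie in a copy $S$ of $\mathrm{SO}(2,1)^\circ$. Write $w=w^0+w^1$, where $w^0$ is $S$-fixed and $w^1$ lies in the sum of the nontrivial irreducible $S$-submodules.

For a nonzero vector $w$ of a nontrivial irreducible module, the highest-weight coordinate of $u_s(r)w$ is a nonzero polynomial in $r$. Hence $q_s(w)\asymp\|w^1\|$. In particular, $q_s(a_\tau w)\asymp q_s(w)$ for $|\tau|\le1$.

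Drop the index $i$ and put $m=t-B\log t$. The hypothesis says that $\|a_{t-m}u_s(r)g_m(s)v\|\le R$ for $|r|\le1$. Therefore
$$q_s(g_m(s)v)\le Rt^{-B}.\tag{3.3}$$
Let $j$ be the least positive integer with $q_s(g_j(s)v)\le Rj^{-bd}$. By (3.3), for large $i$ it exists and satisfies $j\le m$.

Put $w=g_j(s)v$. Then $w^0=(g_t(s)v)^0$ has norm $O(R)$, and $\|w^1\|\ll Rj^{-bd}$. The operator norm of $u_s(r)$ is $O(j^{bd})$ for $|r|\le j^b$, so
$$\|w\|\le\|v\|_{s,j,b}\ll R.\tag{3.4}$$
Since $\|v\|/R\to\infty$, this forces $j\to\infty$.

Minimality of $j$ gives $q_s(w)\gg Rj^{-bd}$. Also, (3.3) and $j\le m$ give $\|w^+\|\le Rj^{-B}$. So (a) and (b) hold for large $i$. As $s\notin E_j$, condition (c) must fail. Together with (3.4), this is the assertion. ∎

## 4. Non-divergence

From now on $d=2^{\dim G}$. Choose $\beta$ valid in (F4) for all $N\le\dim G$, and set
$$b_0=1+\frac{2d\dim G}{\beta},\qquad A_1=5b_0d,\qquad A=5A_1d.$$
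Assume $\kappa>A$. Let $\nu_{s,t,b}$ be the uniform probability measure on the segment $\{u_s(r)g_t(s)\Gamma:|r|\le t^b\}$.

**Proposition 4.1.** *For almost every $s$, the family $\{\nu_{s,t,b}:t\ge2,\ b\ge A_1\}$ is tight.*

*Proof.* By (F2) we may treat each factor separately. Doubling gives $\|v\|_{s,t,A_1}\asymp\|v\|_{s,\lfloor t\rfloor,A_1}$. So it suffices, for almost every $s$, to bound $\|v\|_{s,j,A_1}$ from below, uniformly over integers $j\ge2$ and over the vectors $v$ in (F3) or (F4).

*Rank one factors.* If there is no such bound, there are $t_i\to\infty$ and $v_i\in\Lambda$ with $R_i=\|v_i\|_{s,t_i,A_1}\to0$. Proposition 3.1 with $b=b_0$ then gives more than two vectors $v\in\Lambda$ with $\|g_{j_i}(s)v\|<\varepsilon_0$. This contradicts (F3).

*Spaces of lattices.* Put $\Lambda_k=\bigwedge^k\mathbb Z^N\setminus\{0\}$ and
$$\rho_j(s)=\min_{1\le k\le N}\ \min_{v\in\Lambda_k}\|v\|_{s,j,A_1}^{1/k}\in(0,1].$$
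We first show that, for almost every $s$ and all large $j$,
$$\delta(g_j(s))\ge j^{-2/\beta}\rho_j(s).\tag{4.1}$$
If $s=s_0+re^{-j}$ with $|r|\le j^{A_1}$, then (3.1) and (3.2) give
$$\rho_j(s)\asymp\rho_j(s_0),\qquad\delta(g_j(s))\asymp\delta(u_{s_0}(r)g_j(s_0)).$$
By (F4), inequality (4.1) fails for a proportion $O(j^{-2})$ of these $r$. Covering $I$ by such intervals and applying Borel–Cantelli proves (4.1).

Fix $s$ satisfying (4.1) and the conclusion of Proposition 3.1 for each $\Lambda_k$, with $b=b_0$. Suppose $\inf_j\rho_j(s)=0$. Choose integers $t_i\to\infty$ with $\rho_{t_i}(s)\to0$ and $\rho_{t_i}(s)\le\rho_j(s)$ for all $2\le j\le t_i$. Along a subsequence, there are a fixed $k$ and vectors $v_i\in\Lambda_k$ with
$$R_i:=\|v_i\|_{s,t_i,A_1}=\rho_{t_i}(s)^k\to0.$$
Proposition 3.1 gives $j=j_i\le t_i$, tending to infinity, and more than $j^{b_0}$ vectors $v\in\Lambda_k$ with
$$\|g_j(s)v\|\le CR_i\le C\rho_j(s)^k\le Cj^{2k/\beta}\delta(g_j(s))^k.$$
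Using a reduced basis of $g_j(s)\mathbb Z^N$, one sees that every nonzero vector of its $k$-th exterior power has norm $\gg\delta(g_j(s))^k$. By packing, the number of such $v$ is therefore $O(j^{2kd/\beta})=O(j^{b_0-1})$. This is a contradiction. ∎

## 5. Proof of Theorem A

The next lemma is a form of the geometric step in [S3, LY, Sh]. We include a short proof.

**Lemma 5.1.** *If $v\in V$ is not $H$-fixed, then $Z(v)=\{y\in\mathbb R^{n-1}:(u(y)v)^+=0\}$ lies in a proper subsphere.*

*Proof.* Let $y\ne y'$ lie in $Z(v)$. Choose $h\in H$ with $h(y)=0$ and $h(y')=\infty$. The elements $h^{-1}a_th$ are the transvections along the geodesic joining $y$ and $y'$.

Since $hu(y)^{-1}$ fixes $0$, the vectors $h^{-1}a_thv$ are bounded for $t\ge0$. Exchanging $y$ and $y'$ gives the same for $t\le0$. As $a_t$ is diagonalizable over $\mathbb R$, these transvections fix $v$.

Under $\mathfrak h\cong\bigwedge^2\mathbb R^{n,1}$, their generator is a nonzero multiple of $\hat y\wedge\hat y'$, where hats denote null vectors representing boundary points. If $Z(v)$ lies in no proper subsphere, the vectors $\hat y$ span $\mathbb R^{n,1}$. Their wedges then span $\mathfrak h$, so $H$ fixes $v$. ∎

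**No $p_L$ with $L\in\mathcal L$ and $L$ containing a conjugate of some $\{u_s(r)\}$ is $H$-fixed.** Suppose otherwise. The closed set $\{g:g^{-1}p_L\in\Gamma p_L\}$ contains $H\Gamma$, so it equals $G$. Thus $Gp_L$ is connected and discrete, and $L$ is normal in $G$. Then $\operatorname{Lie}(L)\cap\mathfrak h$ is a nonzero ideal of $\mathfrak h$, so $H\subset L$. Now $L\Gamma$ is closed and dense, which gives $L=G$, a contradiction.

**Proof of (1.2).** Almost every $s$ satisfies all of the following:

- the conclusion of Proposition 4.1;
- the conclusion of Proposition 3.1 for every $\Lambda=\Gamma p_L$, with $b=A_1$ and hence $B=A$;
- $\varphi(s)\notin Z(v)$ for every $v\in\bigcup_L\Gamma p_L$ that is not $H$-fixed.

The last point uses Lemma 5.1 and admissibility. Fix such an $s$. We show that $\nu_{s,t,A}\to\mu$.

If not, tightness and (F1) give $L\in\mathcal L$ containing a conjugate of $\{u_s(r)\}$, times $t_i\to\infty$, vectors $v_i\in\Gamma p_L$ and a number $R$ with $\|v_i\|_{s,t_i,A}\le R$. Passing to a subsequence, either $v_i$ is constant or $\|v_i\|\to\infty$.

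If $v_i=v$ is constant, then $g_{t_i}(s)v$ is bounded, so $\varphi(s)\in Z(v)$. We have just seen that $v$ is not $H$-fixed. This contradicts the choice of $s$.

If $\|v_i\|\to\infty$, Proposition 3.1 shows that the sets
$$\Lambda(j)=\{v\in\Gamma p_L:\|v\|_{s,j,A_1}\le CR\}$$
have unbounded cardinality. By Proposition 4.1, there is a compact set $K\subset G$ such that for every $j\geq 2$ we can write $u_s(r)g_j(s)=k\gamma$ with $|r|\le j^{A_1}$, $k\in K$ and $\gamma\in\Gamma$. Then $\gamma\Lambda(j)$ lies in a fixed bounded subset of $\Gamma p_L$, which is finite. This is again a contradiction.

So $\nu_{s,t,A}\to\mu$. For $|r|\le t^A$, the error in (3.1) is $O(t^{A-\kappa})$, which tends to $0$. This proves (1.2).

**Proof of (E).** Put $F_t(s)=f(g_t(s)\Gamma)$, and let $\bar F_t(s)$ be its average over $[s-\ell_t,s+\ell_t]$. Work on a compact interval $J$ in the interior of $I$, with $t\ge t_0$ large. The integral of $Y_t=F_t-\bar F_t$ over any subinterval of $J$ is $O(\ell_t)$. So (1.2) and dominated convergence give (E).

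**Proof of (1.3).** Take $f\in C_c^\infty(X)$. Then $|Y_t'|\ll e^t$. For $t_0\le t\le t'\le T$, integration by parts gives
$$\Big|\int_JY_tY_{t'}\,ds\Big|\ll\min\{1,T^Ae^{t-t'}\}.$$
Consequently
$$\int_J\Big|\frac1T\int_{t_0}^TY_t(s)\,dt\Big|^2ds\ll\frac{\log T}T.$$
This is summable along $T=k^2$. Since $Y_t$ is bounded, it follows that $\frac1T\int_{t_0}^TY_t(s)\,dt\to0$ almost everywhere. Together with (1.2), this proves (1.3) for $f$. A countable dense family of functions $f$ completes the proof. ∎

## 6. Proof of Theorem B

By §2 we may assume that $|\varphi'|=1$ and
$$|\varphi'(s)-\varphi'(s')|\le\min\{\tfrac12,\,C\omega(|s-s'|)\}.$$
In particular, $|\varphi(s)-\varphi(s')|\ge|s-s'|/2$. For $Z\subset\mathbb R^{n-1}$, put
$$m(Z,\varepsilon)=|\{s\in I:\operatorname{dist}(\varphi(s),Z)\le\varepsilon\}|.$$

The point of the next lemma is that its first term does not depend on $N$.

**Lemma 6.1.** *Let $B_1\subset\dots\subset B_N$ be Euclidean balls of radii at most $D$, and let $0<\varepsilon\le D$. Then*
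$$m\Big(\bigcup_k\partial B_k,\varepsilon\Big)\ll D\omega(D)+N\sqrt{D\varepsilon}.$$

*Proof.* Put $\epsilon=\varepsilon/D$ and $\delta=\omega(D)+\sqrt\epsilon$. Rescale space and parameter by $1/D$. The relevant parameters lie in an interval $J$ of length $O(1)$. On $J$, the curve stays within $O(1)$ of the balls and $\varphi'$ oscillates by $O(\delta)$.

Let $c_k$ and $r_k$ be the centre and radius of $B_k$, and put $F_k(s)=|\varphi(s)-c_k|^2-r_k^2$. On $J$,
$$F_k'(s)-F_k'(s')=2(s-s')+O(\delta).\tag{6.1}$$
Let $S_k$ be the set where $\varphi$ is within $\epsilon$ of $\partial B_k$. On $S_k$ we have $|F_k|\le3\epsilon$.

Let $J_k$ be the convex hull of $\{s\in J:|F_k'(s)|\le\delta\}$. By (6.1), $J_k$ has length $O(\delta)$ and $F_k'=O(\delta)$ on it. The set $J\setminus J_k$ has at most two components, and $|F_k'|>\delta$ on each. Hence $|S_k\setminus J_k|\ll\epsilon/\delta\le\sqrt\epsilon$.

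Now let $s\in S_k\cap J_k$ and $s'\in S_l\cap J_l$ with $k\le l$. Since $B_k\subset B_l$, we have $F_l(s)\le3\epsilon$. Integrating (6.1) gives
$$6\epsilon\ge F_l(s)-F_l(s')=(s-s')^2+O(\delta|s-s'|).$$
So $\bigcup_k(S_k\cap J_k)$ has diameter $O(\delta)$. Adding the bounds and scaling back proves the lemma. ∎

Fix a $\Gamma$-invariant family of disjoint horoballs, one at each parabolic fixed point, whose complement is relatively compact modulo $\Gamma$. Let $\mathcal P$ be one of the following:

- this family of horoballs; or
- the $\Gamma$-orbit of a totally geodesic subspace $P_0$, with $2\le\dim P_0<n$, on which its stabilizer in $\Gamma$ acts with finite covolume.

In both cases $\mathcal P$ is locally finite. In the second case we shrink the horoballs so that any $P\in\mathcal P$ meeting one of them has its base point in $\partial P$. This is possible because the quotient of $P_0$ is a compact set together with finitely many cusps.

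Put $o=(0,1)\in\mathbb H^n$. Let $\Omega(R,T)$ be the set of $h\Gamma$ for which some $P\in\mathcal P$ satisfies
$$d_{\mathbb H}(h^{-1}a_\tau o,P)<R\qquad\text{for all }0\le\tau\le T.$$
This set is open. It is invariant under the rotation group $\mathrm{SO}(n-1)$, which fixes $o$ and commutes with $a_t$.

**Proposition 6.2.** *For every $R>0$,*
$$\lim_{T\to\infty}\limsup_{t\to\infty}|\{s:g_t(s)\Gamma\in\Omega(R,T)\}|=0.$$

*Proof.* Implied constants may depend on $R$ and $\mathcal P$. Note that $g_t(s)^{-1}a_\tau o=(\varphi(s),e^{\tau-t})$. The *height* of $P$ is the supremum of the last coordinate on $P$, and its *top* is the point where this is attained. Any $P$ that contributes has height at least $e^{T-R-t}$.

By admissibility, the contribution of a single $P$ tends to $0$ as $t\to\infty$. For $t>R$, a contributing $P$ of height at least $1$ meets a fixed compact set. There are only finitely many such $P$, so we consider only heights less than $1$.

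*Horoballs.* Suppose a horoball with base point $\eta$ and diameter $D$ contributes at $s$. Then $|\varphi(s)-\eta|\ll\sqrt{De^{-t}}$, so it contributes measure $O(\sqrt{De^{-t}})$. By disjointness, only $O(1/D)$ horoballs of diameter in $[D/2,D]$ are based within $O(D)$ of the curve. Summing over dyadic $D\gg e^{T-t}$ gives $O(e^{-T/2})$.

*Subspaces.* If $P$ contributes at $s$, then
$$\operatorname{dist}(\varphi(s),\partial P)\le\varepsilon:=2e^{R-t}.$$
Group the spheres $\partial P$ into *clusters* $Z$, each with a *size* $D$:

1. If the top of $P$ lies in no horoball, then $Z=\partial P$ and $D$ is its radius.
2. For each horoball, $Z$ is the union of the $\partial P$ whose tops lie in that horoball, and $D$ is the diameter of the horoball. All these spheres pass through its base point, which is therefore finite.

Put $c=1/(2n+2)$. We claim that
$$m(Z,\varepsilon)\ll D\big(\omega(D)+(\varepsilon/D)^c\big)\qquad\text{for }\varepsilon\le D.\tag{6.2}$$
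For the first type, this is Lemma 6.1 with $N=1$.

For the second type, place the base point at $0$ and apply the inversion $\iota(y)=Dy/|y|^2$. The horoball becomes the region above height $1$. The members of $\mathcal P$ that meet it become vertical subspaces over affine spaces $E+b$, with $E$ linear and $b\perp E$.

Up to Euclidean isometry there is one such configuration for each cusp. Each configuration is locally finite and invariant under a lattice of translations. So there are $O(1)$ directions $E$, and for $K\ge1$ there are $O(K^n)$ affine spaces with $|b|\le K$.

The sphere $\iota(E+b)$ has diameter $D/|b|$, so members of the cluster have $|b|\ge1/2$. Those with $|b|>K$ lie within $D/K$ of $0$. Together they contribute $O(D/K+\varepsilon)$.

For the others, fix an orthonormal basis of each $E^\perp$. Up to sign, some basis vector $e$ satisfies $\lambda:=\langle b,e\rangle\ge|b|/\sqrt n$. Then $\iota(E+b)$ lies on the boundary of the ball with centre $De/(2\lambda)$ and radius $D/(2\lambda)\le\sqrt nD$. For fixed $e$ these balls are nested. Applying Lemma 6.1 to each of the $O(1)$ vectors $e$ gives
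$$m(Z,\varepsilon)\ll D\omega(D)+K^n\sqrt{D\varepsilon}+D/K+\varepsilon.$$
Taking $K=(D/\varepsilon)^c$ proves (6.2).

This description also shows that every cluster is a compact set and a countable union of proper subspheres. So $m(Z,\varepsilon)\to0$ as $\varepsilon\to0$, for each fixed $Z$.

Take $T$ large, so that contributing spheres have radius at least $\varepsilon$. For $D\le1$, at most $O(1/D)$ clusters of size in $[D/2,D]$ come within $D$ of the curve. For the second type, this follows from disjointness of the horoballs. For the first type, the tops lie in $O(1/D)$ hyperbolic unit balls that meet the complement of the horoballs. By cocompactness, each such ball meets $O(1)$ members of $\mathcal P$.

Fix $D_0<1$. The contributing clusters of size greater than $D_0$ belong to a finite set independent of $t$, so their contribution tends to $0$. Summing (6.2) over the remaining dyadic sizes $D\gg e^{T-t}$ bounds the limsup by
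$$O\Big(\int_0^{2D_0}\frac{\omega(r)}r\,dr+e^{-cT}\Big).$$
Now let $D_0\to0$ and $T\to\infty$. ∎

**Proof of Theorem B.** Following Shah [S2], choose a continuous map $z:I\to\mathrm{SO}(n-1)$ such that $z(s)\varphi'(s)=\xi$ is constant. Let $\mu_t$ be the law of $z(s)g_t(s)\Gamma$ for $s$ uniform in $I$. Since $I$ may be replaced by any subinterval, §2 shows that it suffices to prove $\mu_t\to\mu$.

If $h^{-1}o$ lies at depth greater than $T$ in a horoball, then $h\Gamma\in\Omega(1,T)$ for the family of horoballs. So Proposition 6.2 shows that every limit $\sigma$ of the $\mu_t$ is a probability measure.

For fixed $r$, the elements $u(r\xi)z(s)g_t(s)$ and $z(s+re^{-t})g_t(s+re^{-t})$ differ on the left by an element tending uniformly to the identity. Hence $\sigma$ is invariant under $W=\{u(r\xi)\}$.

Suppose $\sigma\ne\mu$. By (F1), $\sigma$ gives positive mass to $\{h\Gamma:h^{-1}Wh\subset L\}$ for some $L\in\mathcal L$. By the classification of connected subgroups of $H$ [CG], there are two cases.

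- $L$ fixes a boundary point. Being unimodular and containing unipotents, $L$ preserves the horospheres at that point. As $L\cap\Gamma$ is infinite, the point is a parabolic fixed point of $\Gamma$.
- $L$ preserves a totally geodesic subspace $P_0$ with $2\le\dim P_0<n$, and induces its full connected isometry group. Then $L\cap\Gamma$ acts on $P_0$ with finite covolume.

The ray $h^{-1}a_\tau o$, $\tau\geq 0$, ends at the unique fixed point of $h^{-1}Wh$. In the first case this is the parabolic point, and in the second it lies in $\partial P_0$. So the ray stays at bounded distance from a member of the corresponding family $\mathcal P$.

Therefore $\sigma(\bigcap_T\Omega(R,T))>0$ for some $R$. The sets $\Omega(R,T)$ are open and rotation invariant, so this contradicts Proposition 6.2. ∎

## 7. Proof of Theorem C

Put $m=n-2$ and write $\mathbb R^{n-1}=\mathbb R\times\mathbb R^m$. Realize $H$ using the form $x_0x_n-\sum_{i=1}^{n-1}x_i^2$, with $y\in\mathbb R^{n-1}$ represented by $(1,y,|y|^2)$. Let $\Gamma$ be the lattice of integer points of $H$.

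The group $\Gamma$ contains the translations by $\mathbb Z^{n-1}$ and the map $y\mapsto(-y_1,y_2,\dots,y_{n-1})/|y|^2$. So it contains a copy of $\mathrm{PSL}_2(\mathbb Z)$ that acts in the usual way on each plane $\mathbb R\times\mathbb Rb\cong\mathbb C$.

Let $C_*=(\mathbb R\times\{0\})\cup\{\infty\}$, and let $P_0$ be the hyperbolic plane that it bounds. The stabilizer of $P_0$ in $\Gamma$ acts on it with finite covolume, so $\Gamma P_0$ is locally finite.

Let $b\in\mathbb Z^m\setminus\{0\}$ and let $p/q$ be reduced. Apply to the line $\mathbb R\times\{b\}$ an element of $\mathrm{PSL}_2(\mathbb Z)$ sending $\infty$ to $p/q$. The result is a Ford-type circle $C(p/q,b)\in\Gamma C_*$. It lies in $\mathbb R\times\mathbb Rb$, is tangent to $C_*$ at $p/q$, and has radius $1/(2|b|q^2)$.

By a *hypersphere* we mean a sphere of codimension one or an affine hyperplane. Put $b_k=(1,k,\dots,k^{m-1})$. We will use the following fact.

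> (∗) A hypersphere that contains two circles of the form $C(p/q,b_k)$ with distinct tangency points contains such circles for at most $m-1$ values of $k$.

Indeed, its equation restricted to $\mathbb R\times\{0\}$ has degree at most two and has two double roots, so it vanishes. The hypersphere is therefore $\mathbb R\times E$ for a linear hyperplane $E\subset\mathbb R^m$. Such an $E$ contains $b_k$ for at most $m-1$ values of $k$.

For $f:[0,1]\to\mathbb R^m$, let $\|f\|_\omega$ be its $C^{1,\omega}$ norm, and put
$$\Theta(f)=\sup_{\Sigma\text{ hypersphere}}|\{s:(s,f(s))\in\Sigma\}|.$$
The function $\Theta$ is upper semicontinuous for uniform convergence. To see this, pass to a limit of normalized equations of hyperspheres and apply Fatou's lemma.

A *stage* is a pair $(f,E)$ such that $f$ is $C^2$ and analytic on each of finitely many closed intervals covering $[0,1]$, and $E$ is a finite disjoint union of closed intervals over each of which the graph of $f$ lies on a member of $\Gamma C_*$.

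**Lemma 7.1.** *Suppose $\omega$ is not Dini. Given a stage $(f,E)$ and $0<\theta<1$, there is a stage $(\tilde f,\tilde E)$ with*
$$\tilde E\subset E,\qquad|E\setminus\tilde E|\le3\theta,\qquad\|\tilde f-f\|_\omega\le\theta,\qquad\Theta(\tilde f)\le m\theta.$$

*Proof.* Let $J$ be a component of $E$, over which the graph lies on $\gamma C_*$ with $\gamma\in\Gamma$. Divide $J$ into finitely many intervals $J_k$ of length at most $\theta|J|$. If $\gamma\infty$ lies on the arc, discard a neighbourhood of its parameter of length at most $\theta|J|$. The rest of $J$ is parametrized by the first coordinate $s(y)$ of $\gamma(y,0)$. Here $y$ ranges over at most two compact intervals, on each of which $s(y)$ is a diffeomorphism.

**Tangent arcs.** Let $s(p/q)\in J_k$ with $q$ large. The circle $\gamma C(p/q,b_k)$ has radius $\asymp q^{-2}$ and is tangent to the graph at parameter $s(p/q)$. On a neighbourhood of size $\asymp q^{-2}$ in $J$, an arc of this circle is the graph of $f+h$, where
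$$h(s(p/q))=h'(s(p/q))=0,\qquad|h''|\ll q^2.$$

**Covering.** For $\sigma>0$ put
$$l_q=\sigma q^{-2}\omega(q^{-3}),\qquad U_{p/q}=[s(p/q)-l_q,\ s(p/q)+l_q].$$
The sequence $q^2l_q$ decreases to $0$. Since $\omega$ is not Dini, $\sum_q ql_q=\infty$. By Khintchine's theorem, almost every remaining point of $J$ lies in infinitely many $U_{p/q}$.

The intervals with $l_q<q^{-3}$ have finite total length, so this stays true after we omit them. By Vitali's covering theorem, finitely many disjoint intervals $U_{p/q}$ cover $J$ up to measure $2\theta|J|$. We may require that each lies in a single $J_k$, that $q$ is as large as needed, and that $q^{-3}\le l_q\le\theta|J|/2$.

**Perturbation.** Fix a piecewise polynomial $C^2$ function $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-1+\theta,1-\theta]$. On each chosen interval, add to $f$ the function
$$\chi\big((s-s(p/q))/l_q\big)\,h(s).$$
Its second derivative is $O(q^2)$, with a constant independent of $\sigma$. Both $\omega(r)$ and $r/\omega(r)$ are nondecreasing, so its $C^{1,\omega}$ norm is
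$$O\big(q^2l_q/\omega(l_q)\big)=O(\sigma).$$
The supports are disjoint, so the sum of these functions also has norm $O(\sigma)$. Do this on every component $J$, with $\sigma$ so small that the total norm is at most $\theta/2$.

Let $\tilde E$ be the union of the central intervals $|s-s(p/q)|\le(1-\theta)l_q$. Over these, the new graph lies on members of $\Gamma C_*$, and $|E\setminus\tilde E|\le3\theta$.

A hypersphere $\Sigma$ either contains a given circle or meets it in at most two points. Apply (∗) to $\gamma^{-1}\Sigma$. It shows that the parameters in $\tilde E\cap J$ at which the new graph meets $\Sigma$ have measure at most $m\theta|J|$.

**The complement.** The closure of $[0,1]\setminus\tilde E$ splits into finitely many intervals $[\alpha,\alpha']$ on which the new function is analytic. On each of them, add $(s-\alpha)^3(\alpha'-s)^3\pi(s)$, where $\pi$ is a vector polynomial of degree at most $n$. This perturbs the $n$-jet at the midpoint arbitrarily.

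For a function $g=(g_1,\dots,g_m)$, consider the Wronskian of
$$1,\quad s,\quad g_1,\ \dots,\ g_m,\quad s^2+|g|^2$$
at the midpoint. It is a polynomial in the $n$-jet of $g$. It is not the zero polynomial, as translates of $g_i=s^{i+1}$ show. So an arbitrarily small $\pi$ makes it nonzero. The graph over $[\alpha,\alpha']$ then meets every hypersphere in a finite set. The resulting function is the required $\tilde f$. ∎

**Proof of Theorem C.** Start with $f_0=0$ and $E_0=[0,1]$. Apply Lemma 7.1 repeatedly to obtain stages $(f_i,E_i)$ with $\Theta(f_i)<1/i$.

A geodesic ray that ends on the boundary of a hyperbolic plane approaches that plane. So after constructing stage $i$, we can choose $t_i\ge i$ such that
$$d_{\mathbb H}\big((s,f_i(s),e^{-t}),\Gamma P_0\big)\le1/i\qquad\text{for all }s\in E_i,\ t\ge t_i.$$
Choose the successive values of $\theta$ so small that $f_i$ converges in $C^{1,\omega}$ to a function $f$, that $E_\infty=\bigcap_iE_i$ has measure at least $1/2$, and that
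$$\|f-f_i\|_\infty\le e^{-it_i}/i,\qquad\Theta(f)<1/i\qquad\text{for all }i\geq 1.$$
The last condition can be met because $\Theta$ is upper semicontinuous. Thus $\Theta(f)=0$, and $\phi(s)=u(s,f(s))$ is admissible and of class $C^{1,\omega}$.

Put $Y_\delta=\{h\Gamma:d_{\mathbb H}(h^{-1}o,\Gamma P_0)\le\delta\}$. These sets are closed, and $\mu(Y_\delta)\to0$ as $\delta\to0$. By construction,
$$a_t\phi(s)\Gamma\in Y_{2/i}\qquad\text{for }s\in E_\infty,\ t_i\le t\le it_i.$$
Choose $\delta>0$ and $F\in C_c(X)$ with $0\le F\le1$, $F=0$ on $Y_\delta$, and $\int F\,d\mu>1/2$. For all large $i$,
$$\int_0^1F(a_{t_i}\phi(s)\Gamma)\,ds\le\frac12,\qquad\frac1{it_i}\int_0^{it_i}F(a_t\phi(s)\Gamma)\,dt\le\frac1i\quad(s\in E_\infty).$$
So (E) fails, and (1.3) fails on $E_\infty$. ∎
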